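# Staggered angular momentum order of interacting $p$-band bosons: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in the $p$ bands of a square lattice are expected to develop a staggered angular momentum (SAM). Simulations on lattices up to $10\times10$, with equal longitudinal and transverse hopping, found this order at every density studied. We prove that it exists in the thermodynamic limit and at low positive temperature, for every interaction strength and every chemical potential at which the lattice is occupied, provided the orbital splitting and the hopping anisotropy are small. No gap is assumed, so the superfluid region is included. For an arbitrary hopping ratio, we prove order at strong coupling for fillings of two and above, integer or not. We also prove that a large splitting destroys the order. Finally, we show that equal hoppings are exceptional: for any other ratio, the ground-state staggered moment per particle tends to zero with the density.

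## I. Introduction

Atoms in the excited bands of an optical lattice carry an orbital degree of freedom and can form states that break time reversal [1–3]. On the square lattice, Liu and Wu [2] predicted an alternating pattern of $p_x\pm ip_y$ orbitals. Wirth, Ölschläger and Hemmerich [4] reported a condensate of this type, together with its change into a striped condensate when the orbitals are detuned.

Hébert *et al.* [5] simulated the Liu–Wu model with equal hoppings, $t_\perp=t_\parallel$. They found SAM order at all the densities they examined, in both superfluid and Mott phases, up to a critical orbital splitting. They left strong hopping anisotropy open. Other studies have treated one dimension [6], effective spin models of the Mott phases [7,8], a classical phase model of the superfluid [8], and the one-loop renormalization group [9].

Rigorous methods cover much less. Positivity arguments give fully polarized bosonic ground states when the magnetization is conserved [10], which happens here only for equal hoppings and zero splitting. Quantum Pirogov–Sinai theory [11] applies deep inside Mott phases. The recent stability theorem of Yin and Lucas [12] allows gapless systems, but starts from a classical Hamiltonian and leaves superfluids as an open direction. We know of no proof of SAM order in the compressible region away from the conserving point.

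This paper gives such a proof and examines the role of the hopping ratio. Section II defines the model. Section III maps it onto a percolation problem for world lines. Section IV states and proves the results, and Section V discusses their scope.

## II. The $p$-orbital model

On an $L\times L$ torus with $L$ even, the Hamiltonian of Refs. [2,5] is

$$
\begin{aligned}
H={}&t_\parallel\sum_{\bf r}(p^\dagger_{x,\bf r}p_{x,{\bf r}+\hat x}+p^\dagger_{y,\bf r}p_{y,{\bf r}+\hat y}+{\rm h.c.})
-t_\perp\sum_{\bf r}(p^\dagger_{x,\bf r}p_{x,{\bf r}+\hat y}+p^\dagger_{y,\bf r}p_{y,{\bf r}+\hat x}+{\rm h.c.})\\
&+\frac U2\sum_{\bf r}\Big(n_{\bf r}^2-\frac13L_{z,\bf r}^2\Big)+\Delta\sum_{\bf r}(n_{x,\bf r}-n_{y,\bf r}),
\end{aligned}\tag{1}
$$

where $L_z=-i(p_x^\dagger p_y-p_y^\dagger p_x)$ and $U>0$. We take $\Delta\ge0$, choose units with $2U/3=1$, and write

$$t_\perp=t>0,\qquad t_\parallel=\kappa t\ \ (\kappa\ge1),\qquad \nu=\mu+\Delta-U/3 .$$

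Averages refer to the Gibbs state of $\mathcal H=H-\mu N$ at inverse temperature $\beta\ge1$, and $\rho=\langle n_{\bf r}\rangle$. The order is measured by

$$C_z({\bf R})=\langle L_{z,\bf 0}L_{z,\bf R}\rangle,\qquad S_{\rm SAM}=L^{-2}\sum_{\bf R}(-1)^{R_x+R_y}C_z({\bf R}).$$

Full order corresponds to $S_{\rm SAM}=\rho^2$. The letters $c$ and $C$ denote positive constants independent of $L$ and $\beta$.

## III. Mapping on a percolation model

### A. World lines

As in Ref. [5], set $b_{\uparrow\bf r}=i(-1)^{r_x}p_{x,\bf r}$ and $b_{\downarrow\bf r}=(-1)^{r_y}p_{y,\bf r}$. Then $L_{z,\bf r}=(-1)^{r_x+r_y}M_{\bf r}$ with $M_{\bf r}=b^\dagger_{\uparrow\bf r}b_{\downarrow\bf r}+{\rm h.c.}$ Let $X_i$ flip the orbital of particle $i$, and let $Q_{ij}=(1+X_iX_j)/2$. We obtain

$$
\mathcal H=-\sum_{{\bf r},\alpha,\sigma}t_{\sigma\alpha}(b^\dagger_{\sigma\bf r}b_{\sigma,{\bf r}+\hat\alpha}+{\rm h.c.})+2\Delta N_\uparrow-\nu N+\sum_{i<j}\delta_{{\bf r}_i{\bf r}_j}(2-Q_{ij}),\tag{2}
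$$

with $t_{\uparrow x}=t_{\downarrow y}=\kappa t$ and $t_{\uparrow y}=t_{\downarrow x}=t$.

Write $N_\uparrow=N-N_\downarrow$ and expand ${\rm Tr}\,e^{-\beta\mathcal H}$ in continuous time. A configuration consists of $N$ labelled lines on $[0,\beta]$, closed by a permutation and weighted by $1/N!$. The lines carry orbitals and the following events.

| Event | Where allowed | Weight |
|---|---|---|
| plain jump | any orbital and direction | $t$ |
| marked jump | $\uparrow$ along $x$, or $\downarrow$ along $y$ | $(\kappa-1)t$ |
| dot | on a $\downarrow$ line | $2\Delta$ |
| link, flipping both orbitals or neither | two lines on one site | $1/2$ for each type |

The remaining factor is $\exp\{-\int ds\,[\sum_{\bf r}n_{\bf r}(n_{\bf r}-1)+(2\Delta-\nu)N]\}$. All weights are nonnegative and define a probability $\mathbb P$ with expectation $\mathbb E$.

We will use three consequences of the table, each conditional on the rest of the configuration. Jumps are marked independently with probability at most $\kappa-1$. Dots form a Poisson process of rate $2\Delta$ on the $\downarrow$ segments. Non-flipping links form a Poisson process of rate $1/2$ for each pair of lines sharing a site.

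A *path* follows lines in either time direction and may cross links. It is *clean* if it avoids dots and marked jumps. The next lemma adapts the random-cluster and parity representations of the quantum Ising model [13] to moving particles.

**Lemma 1.** Let $i$ and $j$ run over the lines that start at ${\bf r}$ and ${\bf r}'$.

(a) $\langle M_{\bf r}M_{\bf r'}\rangle\ge\mathbb E\,\#\{(i,j):\text{a clean path joins their starting points}\}$.

(b) For ${\bf r}\ne{\bf r}'$, $0\le\langle M_{\bf r}M_{\bf r'}\rangle\le\mathbb E\sum_{(i,j)}\kappa^{J_{ij}}$. The sum is over pairs joined by a path that avoids dots, and $J_{ij}$ is the least number of jumps on such a path.

*Proof.* Inserting $X_iX_j$ produces configurations of nonnegative weight in which two orbitals flip at time zero. Fix all data except the orbitals and the link types. Choose a simple path between the two starting points, and switch every orbital and link type along it. This exchanges configurations with and without the insertion. On a clean path it preserves the weight, which gives (a).

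For (b), merge plain and marked jumps into one type of weight $t_{\sigma\alpha}$. With the insertion, the $\uparrow$ segments and flipping links form a graph whose only vertices of odd degree are the two starting points. They are therefore joined by a path that avoids dots. Switching along such a path with $J_{ij}$ jumps changes the weight by a factor of at most $\kappa^{J_{ij}}$. ∎

### B. Local fluctuations

Divide time into *intervals* of length $\tau$. A *slot* is one site during one interval, and a jump belongs to the slots at both of its ends.

Suppose that multiplying the weights by a functional $F$ amounts to replacing $\mathcal H$ by $\mathcal H_s$ during interval $s$. With $\Omega(\mathcal H)=-\beta^{-1}\ln{\rm Tr}\,e^{-\beta\mathcal H}$, Hölder's inequality for traces gives

$$\mathbb E F\le\exp\Big\{-\tau\sum_s[\Omega(\mathcal H_s)-\Omega(\mathcal H)]\Big\}.\tag{3}$$

We need to compare these free energies. Consider inhomogeneous versions of Eq. (2) with hoppings in $[0,\Lambda]$, on-site energies at least $-\Lambda$, and pair energies $2-\gamma_{\bf r}Q_{ij}$ with $1\le\gamma_{\bf r}\le3/2$. The inequality $x\ge1-e^{-x}$, applied in an eigenbasis, yields the standard energy–entropy bound

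$$\beta\langle b^\dagger[\mathcal H,b]\rangle\ge\langle b^\dagger b\rangle-\langle bb^\dagger\rangle=-1 .$$

Summing over the two orbitals at ${\bf r}$ gives $\frac12\langle n_{\bf r}(n_{\bf r}-1)\rangle\le2+5\Lambda\max_{\bf r'}\langle n_{\bf r'}\rangle$. At a site that attains the maximum, this shows that all densities are bounded by a constant $C(\Lambda)$.

Hence *removing a bond changes $\Omega$ by at most a constant depending on $\Lambda$*. By positivity of the expansion, removing a bond never lowers $\Omega$.

**Lemma 2.** For any $k$ slots, let $J$ and $G$ be the numbers of jumps and links in them, and let $W$ be the integral of $n+2\Delta n_\uparrow$ over them. For $\lambda\ge1$,

$$\mathbb E\big[\lambda^J(3/2)^Ge^W\big]\le e^{C\tau k},\tag{4}$$

where $C$ depends only on upper bounds for $\nu$ and $\lambda\kappa t$.

*Proof.* Each $\mathcal H_s$ is of the form just considered. Remove the bonds touching the chosen sites, in both $\mathcal H_s$ and $\mathcal H$. An isolated site has free energy between $-C$ and $0$, uniformly in $\Delta$. Thus $\Omega(\mathcal H_s)-\Omega(\mathcal H)\ge-C$ per chosen site, and Eq. (3) applies. ∎

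The occupation of a slot never exceeds $W/\tau+J$. In particular, all moments of $n_{\bf r}$ are bounded.

### C. Blocks

We will arrange *blocks* on a square grid and call two blocks *distant* if their grid distance exceeds 40. An event defined for each block is *$\delta$-rare* if its probability of occurring in all of $k$ mutually distant blocks is at most $\delta^k$, for every such choice of blocks.

We say *rare* when $\delta$ can be made arbitrarily small by the choice of parameters. A union of $q$ types of $\delta$-rare events is $q\delta^{1/q}$-rare, because one type occurs in at least $k/q$ of the blocks.

**Lemma 3.** Cover the torus by blocks. Suppose that bad blocks are rare. Suppose also that a chain of adjacent good blocks from ${\bf r}$ to ${\bf r}'$ forces all lines starting at these two sites to be joined by clean paths. Then any prescribed $\eta>0$ can be achieved in

$$(-1)^{R_x+R_y}C_z({\bf R})\ge\langle n_{\bf 0}n_{\bf R}\rangle-\eta\ \ \text{for all }{\bf R},\qquad S_{\rm SAM}\ge\rho^2-\eta.\tag{5}$$

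*Proof.* Regard the grid as a planar square. If there is no good chain, some set of $k$ bad blocks, connected through edges or corners, contains one of the two endpoints or separates them. This set lies within distance $k$ of an endpoint. There are at most $C^k$ such sets, and each contains at least $ck$ distant blocks.

The failure probability is thus at most $\sum_{k\geq1}(C\delta^c)^k$. Lemma 1(a), the Cauchy–Schwarz inequality and the moment bounds give the first claim. The second follows from $\langle N^2\rangle\ge\langle N\rangle^2$. ∎

## IV. Results

### A. Phase diagram

At $\kappa=1$ the ground state is nonempty precisely when $\nu>-4t$. The first theorem therefore covers the whole occupied part of the $(t/U,\mu/U)$ plane.

**Theorem 1 (all couplings).** Let $t>0$ and $\nu>-4t$. There is $\rho_0>0$ such that, for each $\eta>0$, one can find $\epsilon,\beta_0,L_0>0$ with the following property. If $\kappa\le1+\epsilon$, $\Delta\le\epsilon$, $\beta\ge\beta_0$ and $L\ge L_0$, then $\rho\ge\rho_0$ and Eq. (5) holds.

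At $t=0$ and $\Delta=0$, the ground-state filling is $k$ for $k-1<\nu<k$. The next theorem thus covers the Mott lobes with $\rho\ge2$ and the regions between them.

**Theorem 2 (all hopping ratios).** Let $\kappa\ge1$, $1<\nu_1<\nu_2$ and $\eta>0$. There is $t_0>0$ such that, if $0<t\le t_0$, $\nu\in[\nu_1,\nu_2]$, $\Delta\le t^3$, $\beta\ge t^{-3}$ and $L$ is large, then $\rho\ge1$ and Eq. (5) holds.

**Theorem 3 (large splitting).** For any $t,\kappa,\nu$ there is $\Delta_1$ such that $|C_z({\bf R})|\le Ce^{-|{\bf R}|_1}$ for all $\Delta\ge\Delta_1$ and $\beta\ge1$, where $|{\bf R}|_1$ is the graph distance on the torus.

Together these results establish a transition as $\Delta$ increases at fixed $\nu$.

The last theorem concerns ground states at fixed $N=\rho L^2$. For $\kappa=1$ and $\Delta=0$, each $X_i$ is conserved and opposite values repel more strongly than equal ones. Positivity then gives $S_{\rm SAM}=\rho^2$ at every density, as in Ref. [10]. Unequal hoppings behave differently.

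**Theorem 4 (low density).** Let $t>0$ and $\kappa>1$. For small $\rho$ and every $\Delta\ge0$, all ground states satisfy

$$\limsup_{L\to\infty}S_{\rm SAM}\le C\rho^2|\ln\rho|^{-1/3}.$$

### B. Nearly isotropic case

We prove Theorem 1 by showing that nearby lines almost always become linked. The idea that many possible local connections must merge large clusters is that of sprinkling, in particular Ref. [14]. Here the lines move and interact, so we create the connections by modifying them directly.

Assume $\kappa\le2$, and fix $\tau\le1$ so that $C\tau\le1$ in Eq. (4) with $\lambda=100$. For a large integer $a$, set

$$m=a^2,\qquad A=\lceil e^{a^{3/2}}\rceil,\qquad T=A^2,\qquad D=2mT .$$

We work in the *slab* formed by the first $T$ intervals. Block centres are spaced between $D/2$ and $D$ apart, and $B_q$ is the square of half-width $qD$ about a centre. Distances use the maximum norm. We choose $a$ large first, and then $\epsilon$ small and $\beta,L$ large.

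**Step 1: regular blocks.** A block is *regular* if the following hold in $B_9$ throughout the slab.

- (R1) In each slot, the maximal occupation plus the numbers of jumps and links is at most $m$.
- (R2) No line moves a distance $m$, within one interval, from a site of $B_9$ that it visits in that interval.
- (R3) No $a\times a$ square is ever empty.
- (R4) There are no dots or marked jumps.

We show that irregularity is rare. A violation has only $e^{O(a^{3/2})}$ possible locations in a block, so a bound $e^{-ca^2}$ per specified violation suffices.

For (R1), the quantity in question is at most $W/\tau+2J+G$, and Eq. (4) gives $e^{1-cm}$ per violation. A violation of (R2) requires jumps on all bonds of a self-avoiding walk of length $m$. It costs at most $4^m100^{-m}e^{m+1}\le e^{-m}$.

For (R3), suppose a square $\Sigma$ is empty at some time in an interval. Then $N_\Sigma\le J_\partial$ throughout that interval, where $J_\partial$ counts the jumps across its boundary. With $h=\nu+6t+1>0$, it follows that

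$$F=\exp\Big(h\tau J_\partial-h\int N_\Sigma\,ds\Big)\ge1 .$$

Apply Eq. (3) to the product of these functionals over the specified squares. Removing the boundary bonds costs $O(a)$ per square.

For an isolated square, $\mathcal H_\Sigma+hN_\Sigma\ge N_\Sigma$, so its free energy is at least $2a^2\beta^{-1}\ln(1-e^{-\beta})$. The product trial state $\bigotimes(\sqrt{1-v}\,|0\rangle+\sqrt v\,|{\downarrow}\rangle)$ gives

$$\Omega(\mathcal H_\Sigma)\le-\nu va^2-4tv(1-v)a(a-1)\le-ca^2$$

for small fixed $v$ and large $a$, since $\nu+4t>0$. For large $\beta$, each violation of (R3) therefore costs $e^{-ca^2}$. Applied to one square of a fixed large size, this bound also gives $\rho\ge\rho_0$.

Finally, by the conditional laws in Sec. III A, the event that (R1) holds and (R4) fails is $3\epsilon m|B_9|T$-rare.

**Step 2: connectivity.** In a regular block, a line that visits $B_8$ moves less than $mT=D/2$ during the slab. Choose a line starting in $B_1$. Among the lines starting in $B_8$, colour $+$ those connected to it through links between such lines in the slab. Colour the others $-$. No link in the slab joins opposite colours.

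Let ${\bf z}$ run over a grid of spacing $m$ through the block centre, and define cells $\square_{\bf z}={\bf z}+[-m,m]^2$. A cell is *mixed* if it contains both colours. Let $\mathcal N_q$ count the pairs $({\bf z},s)$, with ${\bf z}\in B_q$ and $0\le s<T$, for which $\square_{\bf z}$ is mixed at time $s\tau$. Step 3 shows that, apart from a rare event,

$$\mathcal N_{q-1}\le A\,(1+\mathcal N_q/T),\qquad q=7,6,5,4,3.\tag{6}$$

Since $\mathcal N_7\le900T^3=900A^6$, five applications give $\mathcal N_2\le905A<T$. At some time, therefore, no cell centred in $B_2$ is mixed.

Neighbouring cells share a line by (R3), so all lines in $B_2$ have the same colour at that time. They include every line that started in $B_1$. By (R4), all lines starting in $B_1$ are joined by clean paths.

**Step 3: proof of Eq. (6).** Condition on the *skeleton*, meaning $N$ and the positions of all labelled lines at times $0,\tau,\dots,T\tau$. Only skeletons compatible with regularity of the blocks under consideration matter.

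A *candidate of size $I$* consists of $q$, a time $s\tau$, and a colouring of the lines that lie at that time in cells centred in $B_q$. We require:

- exactly $I$ of these cells are mixed at time $s\tau$;
- the colouring produces more than $A(1+I)$ mixed pairs $({\bf z},s')$ with ${\bf z}\in B_{q-1}$.

Both requirements depend only on the skeleton. A candidate is *unlinked* if no link in the slab joins its two colours. If Eq. (6) fails, choosing the time with the fewest mixed cells produces an unlinked candidate.

There are few candidates. Specify $q$, $s$, the mixed cells, the colours of the at most $9m^3$ lines in each, and one overall sign. All remaining colours follow by propagation through the nonempty overlaps of cells. The number of candidates of size $I$ is thus at most

$$10T\big(900T^2\,2^{9m^3}\big)^I\le e^{10m^3(1+I)}.\tag{7}$$

Now fix one candidate in each of $k$ distant blocks. Consider configurations in which these blocks are regular and the candidates are unlinked. Sort the centres ${\bf z}$ into 25 classes modulo $5m$. In each block we can then select at least $A(1+I)/25$ mixed pairs whose regions $({\bf z}+[-2m,2m]^2)\times(\text{interval }s')$ are disjoint.

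By (R2), each selected region contains both colours at all times, and every line visiting it is coloured. By (R1) and (R4), it contains at most $25m^3$ events. It therefore has an event-free subinterval of length $\theta=\tau/(26m^3)$.

During this subinterval, slide an $a\times a$ square through the region by unit steps. The square is never empty, so some $+$ line and some $-$ line are separated by $d\le2a$ bonds. Make all these choices by a fixed rule.

We now insert an *excursion*. The $+$ line makes $d$ plain jumps to the site of the $-$ line, forms a non-flipping link with it, and retraces its steps. The skeleton is unchanged, and the diagonal energy rises by at most $2m$. Integrating over the new event times multiplies the weight by at least

$$\frac12\,t^{2d}e^{-2m\theta}\frac{\theta^{2d+1}}{(2d+1)!}\ge w,\qquad w=e^{-Ca\ln a}.$$

Excursions can be inserted in any subset of the selected regions, and their factors multiply. In the resulting configuration, the new links are exactly those that join opposite colours of a candidate. Given $d$ for each of them, deleting the link and the $d$ preceding and $d$ following jumps of the $+$ line recovers the original configuration. An image with $j$ such links thus has at most $(2a)^j$ preimages.

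The total conditional probability of the images is at most one. Summing over subsets, the conditional probability of the original event is at most

$$\prod_{\rm blocks}(1+w/2a)^{-A(1+I)/25}.$$

Combining this with Eq. (7), the existence of an unlinked candidate in a regular block is $\delta$-rare with

$$\delta=\sum_{I\ge0}\exp\Big\{(1+I)\Big[10m^3-\frac A{25}\ln\Big(1+\frac w{2a}\Big)\Big]\Big\}.$$

This tends to zero, because $Aw\ge\exp(a^{3/2}-Ca\ln a)$ outgrows every power of $a$.

**Step 4: conclusion.** Call a block good if it is regular and has no unlinked candidate. The squares $B_1$ cover the torus, and those of adjacent good blocks share a line at time zero by (R3). Lemma 3 proves Theorem 1. ∎

### C. $\rho\ge2$ case

For Theorem 2, marked jumps need not be uncommon. We use instead that disconnecting a doubly occupied site in time takes at least three jumps, while connecting two neighbouring sites takes only two.

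Let $t\to0$, and set $\tau=\lceil\ln^2t\rceil$ and $T=\lceil t^{-5/2}\rceil$. A slot is *quiet* if it contains no jump. A site is *regular* if, during the first $T$ intervals:

- (S1) its first slot is quiet, and no five consecutive slots contain three jumps;
- (S2) each quiet slot has between 2 and $\tau$ lines and at most $\tau^2$ links, and every pair of its lines is linked;
- (S3) it carries no dot.

Each failure is rare. For (S1), apply Eq. (4) with unit time intervals and $\lambda=1/t$. Summing over the positions of the jumps gives $\delta=C(\tau t+T\tau^3t^3)$.

For (S2), an isolated site restricted to $n\le1$ has free energy at least $-\nu-\beta^{-1}\ln3$. Without the restriction, a two-particle trial state with $Q=1$ gives at most $1-2\nu+2\Delta$. Apply Eq. (3) with the bonds removed and the projector on $n\le1$ included. A quiet slot with $n\le1$ then costs $e^{-c\tau}$.

By Eq. (4), too many lines or links cost $e^{C\tau-c\tau^2}$. An unlinked pair among at most $\tau$ lines costs $\tau^2e^{-\tau/2}$. All these bounds remain small after multiplication by $T$.

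Given (S1) and (S2), the occupation never exceeds $\tau+2$. Failure of (S3) then costs at most $2\Delta T\tau(\tau+2)$.

Call an interval a *bridge* for a bond $({\bf r},{\bf r}')$ if all of the following hold:

- the only jumps touching the two sites are plain jumps ${\bf r}\to{\bf r}'\to{\bf r}$ of one line;
- this line makes exactly one link in between, of non-flipping type;
- deleting these three events leaves two slots obeying (S2).

Suppose both sites are regular and there is no bridge. By (S1), at least $\lfloor T/5\rfloor$ intervals are quiet at both sites. Each has an event-free subinterval of length $1/(3\tau)$. Inserting a one-step excursion there creates a bridge and multiplies the weight by at least $ct^2/\tau^3$.

Insertion in any subset of these intervals is injective, since the bridges of the image identify what was inserted. The same holds for several distant bonds at once. This event is therefore $\delta$-rare with

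$$\delta=(1+ct^2/\tau^3)^{-\lfloor T/5\rfloor}\to0 .$$

At a regular site, consider two successive slots that are quiet or belong to bridges. At least two lines are present at the end of the first and at the start of the second, and at most two jumps occur in between. Some line must stay throughout, since removing all of them and restoring the occupation takes more than two jumps.

All lines in these slots, including those starting at the site, are thus joined by clean paths. A bridge joins them to the corresponding lines of a regular neighbour.

Take single sites as blocks. Call a site good if it and its neighbours are regular and its four bonds have bridges. Lemma 3 gives Eq. (5), and (S1) and (S2) give $\rho\ge1$. ∎

### D. Large $\Delta$ case

To prove Theorem 3, choose $\lambda\ge\kappa^2$ large. Choose $\tau_0\le1$ with $C\tau_0\le1$ in Eq. (4), and $\tau\in[\tau_0/2,\tau_0]$ with $\beta/\tau$ an integer.

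A slot is *closed* if it contains no jump and has a link-free subinterval in which every line present carries a dot. Otherwise it is *open*. A path avoiding dots can leave a closed slot only through the end by which it entered.

Fix a large integer $K$ and divide each interval into $K+1$ equal parts. An open slot has one of the following properties. Each bound is per slot, for any set of slots sharing that property.

1. It contains a jump. By Eq. (4), this costs $e\lambda^{-1/2}$.
2. It has no jump, but has more than $K$ lines or more than $K$ links. This costs $e\max\{e^{-K\tau},(2/3)^K\}$ for either alternative.
3. Neither of the above holds, and its first link-free part contains an $\uparrow$ line. This costs $e^{1-2\Delta\tau/(K+1)}$, again by Eq. (4).
4. None of the above holds, and that part contains a $\downarrow$ line without a dot. This costs $Ke^{-2\Delta\tau/(K+1)}$.

Choose $\lambda$, $K$ and $\Delta_1$ large, in that order. Any $k$ slots are then all open with probability at most $\delta^k$, with $\delta$ as small as desired.

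The open slots visited by a dot-avoiding path from $\bf 0$ to $\bf R\ne0$ form a connected set $\Gamma$ of $k\ge|{\bf R}|_1$ slots. This set contains all the jumps of the path and one of the two slots adjacent to its starting point. There are at most $C_0^k$ such sets, with $C_0$ an absolute constant. Lemma 1(b) and Hölder's inequality give

$$|C_z({\bf R})|\le\sum_\Gamma\|n_{\bf 0}n_{\bf R}\|_4\,\|\kappa^{J(\Gamma)}\|_2\,\mathbb P(\Gamma\text{ open})^{1/4}\le C\sum_{k\ge|{\bf R}|_1}\big(C_0e^{1/2}\delta^{1/4}\big)^k .$$

For small $\delta$ this proves the theorem. ∎

### E. Low densities

In a dilute two-dimensional gas, the effective repulsion is set by the kinetic energy of the relative motion. It is proportional to the geometric mean of $t_\parallel$ and $t_\perp$ for equal orbitals, and to their arithmetic mean for different ones. The orbitals therefore tend to separate.

Effective couplings have been compared in this way for magnons with degenerate band minima [15]. Our proof of Theorem 4 follows the trial-state and box strategy of Dyson and of Lieb and Yngvason [16], adapted to two anisotropic lattice bands. Set

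$$Y=1/|\ln\rho|,\qquad g=\sqrt{t_\parallel t_\perp},\qquad g'=(\sqrt{t_\parallel}-\sqrt{t_\perp})^2>0 .$$

Let $E$ be the ground-state energy measured from the bottom of the $\downarrow$ band. The kinetic energy is then a sum of squared lattice gradients.

**Upper bound.** Put all particles in the $\downarrow$ orbital, with $\Psi_N=\prod_{i<j}f({\bf r}_i-{\bf r}_j)$ and

$$f({\bf r})=\min\Big\{1,\frac{\max(0,\ln|{\bf r}|_*)}{\ln\xi}\Big\},\qquad|{\bf r}|_*^2=r_x^2+r_y^2/\kappa,\qquad\xi^2=Y/\rho .$$

The interaction vanishes because $f({\bf 0})=0$. Since $0\le f\le1$, we have $\prod f^2\ge1-\sum(1-f^2)$. Hence $\|\Psi_n\|^2\ge L^2(1-CY)\|\Psi_{n-1}\|^2$ for $n\le N$.

Also, $|\nabla_1\Psi_N|\le\Psi_{N-1}\sum_j|\nabla f({\bf r}_1-{\bf r}_j)|$. Square this, and bound the factors involving one further particle by one in the cross terms. The result is

$$\frac E{L^2}\le(1-CY)^{-2}\sum_\alpha t_{\downarrow\alpha}\big(\rho^2\|\nabla_\alpha f\|_2^2+\rho^3\|\nabla_\alpha f\|_1^2\big).$$

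Comparison with integrals gives $\sum_\alpha t_{\downarrow\alpha}\|\nabla_\alpha f\|_2^2=2\pi g/\ln\xi+O(\ln^{-2}\xi)$ and $\|\nabla_\alpha f\|_1=O(\xi/\ln\xi)$. Therefore

$$E/L^2\le4\pi g\rho^2Y\,[1+O(Y|\ln Y|)].\tag{8}$$

**Lower bound in a box.** Use $2-Q_{ij}\ge1$ and drop the term $2\Delta N_\uparrow$. Consider $n\ge2$ distinguishable particles with fixed orbitals in an $\ell\times\ell$ box with Neumann boundaries. Let $\mathcal E(\Psi)$ be their kinetic energy plus $\sum_{i<j}\langle\Psi,\delta_{{\bf r}_i{\bf r}_j}\Psi\rangle$, with inner products taken in the uniform probability measure.

Both orbitals have the same orthonormal cosine eigenfunctions $\phi_{\bf k}$, where ${\bf k}\in(\pi/\ell)\{0,\dots,\ell-1\}^2$. Let $\varepsilon_i({\bf k})$ be the corresponding energy of particle $i$. Completeness gives

$$1=\ell^2\delta_{{\bf r}_i{\bf r}_j}-\sum_{{\bf k}\ne0}\phi_{\bf k}({\bf r}_i)\phi_{\bf k}({\bf r}_j).$$

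The products in this sum are orthonormal kinetic eigenfunctions, including between different pairs $(i,j)$. Average the identity over pairs with weights $\omega_{ij}$ summing to one. The Cauchy–Schwarz inequality gives

$$|\langle1,\Psi\rangle|^2\le\mathcal E(\Psi)\sum_{i<j}\omega_{ij}^2\mathcal R_{ij},\qquad\mathcal R_{ij}=\ell^2+\sum_{{\bf k}\ne0}\frac1{\varepsilon_i({\bf k})+\varepsilon_j({\bf k})}.$$

The kinetic gap is at least $4t/\ell^2$, so $\|\Psi\|^2\le|\langle1,\Psi\rangle|^2+\ell^2\mathcal E(\Psi)/4t$. Optimizing the weights, the box energy obeys

$$\frac1{E_{\rm box}}\le\Big(\sum_{i<j}\mathcal R_{ij}^{-1}\Big)^{-1}+\frac{\ell^2}{4t}.\tag{9}$$

If $\varepsilon_i+\varepsilon_j\simeq a_xk_x^2+a_yk_y^2$ at small ${\bf k}$, then

$$\mathcal R_{ij}=\ell^2\Big[\frac{\ln\ell}{2\pi\sqrt{a_xa_y}}+O(1)\Big].$$

Here $\sqrt{a_xa_y}$ equals $2g$ for equal orbitals and $2g+g'$ for different ones. With $e_0=2\pi/(\ell^2\ln\ell)$, Eq. (9) becomes

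$$E_{\rm box}\ge e_0\,[g\,n(n-1)+g'n_\uparrow n_\downarrow]\,[1-Cn^2/\ln\ell].\tag{10}$$

**Comparison.** Choose $\ell$ so that $\bar n=\rho\ell^2$ is of order $Y^{-1/3}$, and let $n_*=\lceil6\bar n\rceil$. For $n\le n_*$, Eq. (10) gives $E_{\rm box}/e_0\ge gn^2+g'n_\uparrow n_\downarrow-C\bar n$.

For $n>n_*$, form $\lfloor n/n_*\rfloor\ge n/(2n_*)$ groups of $n_*$ particles and discard the repulsion between groups. This gives $E_{\rm box}/e_0\ge\frac52g\bar nn$. In both cases,

$$\frac{E_{\rm box}}{e_0}\ge g(2\bar nn-\bar n^2)-C\bar n+g'n_\uparrow n_\downarrow\mathbf 1_{n\le n_*}+\frac g2\bar n\,n\,\mathbf 1_{n>n_*}.$$

Average over the ground state and over all positions of the box. The mean of $n$ is $\bar n$. The mean box energy is at most $\ell^2E/L^2$, which by Eq. (8) is at most $e_0(g\bar n^2+C\bar n)$. Consequently,

$$\langle n_\uparrow n_\downarrow\mathbf 1_{n\le n_*}\rangle\le C\bar n,\qquad\langle n\mathbf 1_{n>n_*}\rangle\le C.\tag{11}$$

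The operator $L^{-2}\sum_{\bf r}M_{\bf r}$ is the average of the commuting operators $M_{\rm box}/\ell^2$. The total-spin bound gives

$$M_{\rm box}^2\le n(n+2)-(n_\uparrow-n_\downarrow)^2=4n_\uparrow n_\downarrow+2n .$$

The boxes with $n>n_*$ contribute in absolute value at most the average of $n\mathbf 1_{n>n_*}/\ell^2$, which never exceeds $\rho$. Treating the two kinds of boxes separately and using Eq. (11),

$$S_{\rm SAM}\le\frac2{\ell^4}\big\langle(4n_\uparrow n_\downarrow+2n)\mathbf 1_{n\le n_*}\big\rangle+\frac{2\rho}{\ell^2}\big\langle n\mathbf 1_{n>n_*}\big\rangle\le\frac{C\rho^2}{\bar n}.$$

This is Theorem 4. ∎

## V. Conclusion

The SAM order observed in Ref. [5] survives the thermodynamic limit throughout the occupied part of the $(t/U,\mu/U)$ plane, for small enough splitting. It also survives a small positive temperature and a small hopping anisotropy. At strong coupling and fillings of two and above, it occurs for every positive hopping ratio. A large splitting removes it.

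The uniformity in density seen with equal hoppings does not extend to unequal ones. At $\Delta=0$, the ground-state ratio $S_{\rm SAM}/\rho^2$ equals one for $t_\perp=t_\parallel$, but tends to zero with $\rho$ for every $0<t_\perp<t_\parallel$.

Our constants are not intended to locate phase boundaries, and we do not prove Bose condensation. Theorem 4 is asymptotic: whether the staggered moment vanishes exactly below a positive density remains open.
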